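\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Zero-cycles on the Klein cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Klein cubic hypersurface has an integral Chow decomposition
of the diagonal in every dimension at least $3$. The same is true of any
smooth complex cubic of dimension at least $3$ whose automorphism group
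contains a non-abelian simple group. The geometric step is that the quotient
of a smooth cubic by a non-trivial cyclic group of order prime to $3$ is
rational. We also obtain families of odd-dimensional cubics, with arbitrarily
many moduli, that have a decomposition of the diagonal and are not defined by
sums of forms in separate variables.
\end{abstract}

\maketitle

Key-words: Cubic hypersurfaces, Klein cubics, Automorphisms, Zero-cycles,
Decomposition of the diagonal.

MSC (2020): 14C25, 14J70 (primary); 14E08, 14J50 (secondary).

\section{Introduction.}

Let $X$ be a smooth complex projective variety. For a field $K\supset\CC$, we
write $A_{0}(X_{K})\subset\CH_{0}(X_{K})$ for the group of classes of
zero-cycles of degree $0$. The variety $X$ is called \emph{universally
$\CH_{0}$-trivial} if
\[
A_{0}(X_{K})=0\quad\text{for every field }K\supset\CC.
\]
This is equivalent to the existence of an integral Chow decomposition of the
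diagonal (\cite{ACTP}, Lemma 1.3). The property holds for stably rational
varieties, and it forces the unramified cohomology of $X$ to be trivial over
every field extension \cite{Merkurjev}.

It is an open problem to decide which smooth cubic hypersurfaces
$X\subset\PP^{n+1}$, $n\geq3$, have this property. Voisin \cite{Voisin} proved
that a cubic threefold has it if and only if the minimal class of its
intermediate Jacobian is algebraic, and gave examples with an automorphism of
order $3$. She also proved it for the special cubic fourfolds of discriminant
not divisible by $4$. Engel, de Gaay Fortman and Schreieder \cite{EGFS} showed
that it fails for a very general cubic threefold.

Less is known in odd dimension $n\geq5$, where no smooth cubic is known to be
rational. Colliot-Th\'el\`ene \cite{CT} treated the sums of forms in separate
sets of at most three variables. Tschinkel and Zhang \cite{TZ} constructed
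stably rational cubics in each dimension, using fibrations in quartic del
Pezzo surfaces with very small monodromy.

The \emph{Klein cubic} of dimension $n$ is
\[
X_{n}:\ x_{0}^{2}x_{1}+x_{1}^{2}x_{2}+\dots+x_{n}^{2}x_{n+1}+x_{n+1}^{2}x_{0}=0.
\]
For $n$ even it contains two disjoint linear spaces of dimension $n/2$, so it
is rational. For $n=3$, Voisin's criterion applies, since Adler \cite{Adler}
showed that the intermediate Jacobian is a product of elliptic curves. To our
knowledge, the question was open for all odd $n\geq5$. We prove:

\begin{thm}\label{thm:klein}
For every $n\geq3$, the Klein cubic $X_{n}$ is universally $\CH_{0}$-trivial.
\end{thm}

This follows from a criterion that involves only the automorphism group. One
kind of automorphism has to be set aside. Let $X=\{F=0\}$ be a smooth cubic.
An automorphism of order $3$ of $X$ is called \emph{exceptional} if it is
induced by a linear map $s$ with three distinct eigenvalues such that
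$s^{3}=\Id$ and $F\circ s=F$.

\begin{prop}\label{prop:quotient}
Let $X$ be a smooth cubic hypersurface of dimension $n\geq3$ and let $\sigma$
be an automorphism of $X$ of order $d>1$. Suppose either that $d$ is prime to
$3$, or that $d=3$ and $\sigma$ is not exceptional. Then
$X/\langle\sigma\rangle$ is rational.
\end{prop}

\begin{thm}\label{thm:criterion}
A smooth cubic hypersurface $X$ of dimension $n\geq3$ is universally
$\CH_{0}$-trivial in each of the following cases.\\
1) The group $\Aut(X)$ has a non-cyclic subgroup of order $pq$ without
exceptional elements, where $p\geq q$ are primes and $p$ is odd.\\
2) Some product of involutions of $X$ has prime order $p\geq5$.\\
3) The group $\Aut(X)$ contains a non-abelian simple group.
\end{thm}

Nothing is assumed in 2) and 3) about the representation through which the
group acts. For instance, every smooth cubic of dimension at least $3$ with a
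faithful action of the dihedral group of order $10$ is universally
$\CH_{0}$-trivial.

Corollary \ref{cor:family} gives explicit families to which part 1) applies.
They pass through Klein cubics, and their general member is not a sum of forms
in separate variables in any system of coordinates.

The proof has two ingredients. The first is a one-parameter group containing
$\sigma$ for which the equation of $X$ has only two weights. The quotient then
has an equation of degree one in some variable; this is the standard
rationality argument for Newton polytopes of lattice width one (see
\cite{NO}). The second is the relation in the group ring given by a partition
of a finite group into subgroups. Kani and Rosen \cite{KR} used such relations
to decompose Jacobians up to isogeny. Here the relation is applied to a group
killed by $2$, so an odd denominator loses no information.

We do not decide whether the Klein cubics of odd dimension are stably
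rational, and our method says nothing about cubics without automorphisms.

\section{The cyclic quotients of a cubic hypersurface.}

Let $X=\{F=0\}\subset\PP^{n+1}$ be a smooth cubic of dimension $n\geq3$. By
\cite{MM}, the group $\Aut(X)$ is finite and equals the stabilizer of $X$ in
$PGL_{n+2}(\CC)$.

Let $\sigma$ and $d$ be as in Proposition \ref{prop:quotient}, and put
$\zeta=e^{2i\pi/d}$. Choose a linear map $s$ inducing $\sigma$ with
$s^{d}=\Id$. In suitable coordinates,
\[
s(x_{0},\dots,x_{n+1})=(\zeta^{a_{0}}x_{0},\dots,\zeta^{a_{n+1}}x_{n+1}),
\qquad F\circ s=\zeta^{c}F,
\]
for some integers $a_{j}$ and $c$, which are determined modulo $d$. If the
monomial $x_{j}x_{k}x_{l}$ occurs in $F$, then
\begin{equation}\label{eq:congruence}
a_{j}+a_{k}+a_{l}\equiv c\pmod d.
\end{equation}

\begin{lem}\label{lem:weights}
One can choose the integer $c$ in its class modulo $d$, and integers
$w_{j}\equiv a_{j}\pmod d$, in such a way that
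\[
w_{j}+w_{k}+w_{l}\in\{c,\,c+d\}
\]
for every monomial $x_{j}x_{k}x_{l}$ of $F$.
\end{lem}

\begin{proof}
We first choose $c$ so that the rational number $\alpha=(c-d)/3$ belongs to
none of the sets $a_{j}+d\ZZ$. There are three cases.

If $d$ is prime to $3$, we take $c\not\equiv d\pmod3$. Then $\alpha$ is not an
integer.

If $d=3$ and $c\not\equiv0\pmod3$, then $\alpha$ is not an integer for any
choice of $c$.

If $d=3$ and $c\equiv0\pmod3$, then $s$ has only two eigenvalues, because
$\sigma$ is not exceptional. Let $b$ be an integer that is congruent to no
$a_{j}$ modulo $3$. We take $c=3b+3$, which gives $\alpha=b$.

With this choice, each class $a_{j}+d\ZZ$ has an element $w_{j}$ with
$\alpha<w_{j}<\alpha+d$. For all $j,k,l$ we get
\[
c-d<w_{j}+w_{k}+w_{l}<c+2d.
\]
The only integers congruent to $c$ modulo $d$ in this interval are $c$ and
$c+d$, so the Lemma follows from (\ref{eq:congruence}).
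\end{proof}

We now prove Proposition \ref{prop:quotient}.

\begin{proof}
Give the variable $x_{j}$ the weight $w_{j}$. By Lemma \ref{lem:weights},
\[
F=F_{0}+F_{1},
\]
where $F_{0}$ and $F_{1}$ are cubic forms of weights $c$ and $c+d$.

Both forms are non-zero. Otherwise $X$ would be preserved by the connected
group of matrices ${\rm diag}(\lambda^{w_{0}},\dots,\lambda^{w_{n+1}})$,
$\lambda\in\CC^{*}$. This group would act trivially, since $\Aut(X)$ is
finite. But for $\lambda=\zeta$ it gives $\sigma\neq1$.

Let $L\simeq\ZZ^{n+1}$ be the group of Laurent monomials of degree $0$ in
$x_{0},\dots,x_{n+1}$, and let $w:L\rightarrow\ZZ$ be the weight. The quotient
of a monomial of $F_{1}$ by a monomial of $F_{0}$ has weight $d$. Hence
$w(L)=e\ZZ$ for a positive divisor $e$ of $d$. The automorphism $\sigma$
multiplies $\mu\in L$ by $\zeta^{w(\mu)}$, and $L$ generates the function
field of $\PP^{n+1}$. Therefore $\sigma$ has order $d/e$, and $e=1$.

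We can thus choose a basis $t,y_{1},\dots,y_{n}$ of $L$ with $w(t)=1$ and
$w(y_{j})=0$. If $\mu_{0}$ is a monomial of $F_{0}$, then
\[
F_{0}/\mu_{0}=f_{0}(y_{1},\dots,y_{n}),\qquad
F_{1}/\mu_{0}=t^{d}f_{1}(y_{1},\dots,y_{n})
\]
for some Laurent polynomials $f_{0},f_{1}$. The cubic form $F_{1}$ is not a
multiple of the irreducible form $F$, so $f_{1}$ is non-zero in $\CC(X)$. The
field $\CC(X)$ is generated by $t,y_{1},\dots,y_{n}$, and in this field
\[
t^{d}=-f_{0}/f_{1}.
\]
So $\CC(X)$ has degree at most $d$ over its subfield $\CC(y_{1},\dots,y_{n})$.
In particular $y_{1},\dots,y_{n}$ are algebraically independent on $X$. They
are fixed by $\sigma$, and $\CC(X)$ has degree exactly $d$ over
$\CC(X)^{\sigma}$. Hence $\CC(X)^{\sigma}=\CC(y_{1},\dots,y_{n})$.
\end{proof}

\begin{rem}
The exceptional automorphisms must be excluded from Proposition
\ref{prop:quotient}. Put $\omega=e^{2i\pi/3}$. Let $X$ be the Fermat cubic
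threefold, with affine equation $x^{3}+y^{3}=h$, where
$h=z_{1}^{3}+z_{2}^{3}+1$. Let $\sigma$ send $(x,y)$ to
$(\omega x,\omega^{2}y)$ and fix $z_{1},z_{2}$. The field $\CC(X)^{\sigma}$ is
generated by $z_{1},z_{2},x^{2}/y,y^{2}/x$, hence by $z_{1},z_{2}$ and
\[
u=\frac{x^{3}-\omega y^{3}}{xy},\qquad v=\frac{x^{3}-\omega^{2}y^{3}}{xy}.
\]
These functions satisfy $u^{3}-v^{3}=3(\omega^{2}-\omega)h$. Thus
$X/\langle\sigma\rangle$ is birational to $X$, which is irrational by
\cite{CG}.
\end{rem}

\section{The action of the automorphism group on zero-cycles.}

Let $X$ be a smooth cubic of dimension $n\geq3$. We fix a field $K\supset\CC$
and put $A=A_{0}(X_{K})$. Push-forward of cycles makes $A$ a module over the
group ring $\ZZ[\Aut(X)]$.

\begin{notation}
For a subgroup $H\subset\Aut(X)$, we put
$N_{H}=\sum_{h\in H}h\in\ZZ[\Aut(X)]$.
\end{notation}

We use two standard facts about smooth projective varieties over a field of
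characteristic $0$. The group $A_{0}$ is a birational invariant
(\cite{Fulton}, Example 16.1.11). Every zero-cycle is rationally equivalent to
one supported in a given dense open set (\cite{CT05}, Compl\'ement). The next
Lemma is also well known, see \cite{Voisin}.

\begin{lem}\label{lem:two}
We have $2A=0$.
\end{lem}

\begin{proof}
The cubic $X$ has a unirational parametrization of degree $2$, given by the
lines tangent to $X$ at the points of a line of $X$ (\cite{Huybrechts},
Chapter 2). So there is a smooth projective rational variety $Y$ with a
generically finite morphism $f:Y\rightarrow X$ of degree $2$. Multiplication
by $2$ on $A$ is equal to $f_{*}f^{*}$, and it factors through
$A_{0}(Y_{K})=0$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $H$ be a subgroup of $\Aut(X)$ such that $X/H$ is rational. Then
$N_{H}A=0$.
\end{lem}

\begin{proof}
There are an $H$-stable dense open set $U\subset X$ and an open set
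$V\subset\PP^{n}$ such that $U\rightarrow U/H=V$ is a finite \'etale Galois
cover with group $H$. Resolving the rational map $X\dashrightarrow\PP^{n}$, we
obtain a smooth projective variety $X'$ and morphisms
\[
\beta:X'\rightarrow X,\qquad\pi:X'\rightarrow\PP^{n},
\]
where $\beta$ is birational and is an isomorphism over $U$. We regard $U$ as
an open set of $X'$. The closed set $\pi(X'\setminus U)$ has dimension less
than $n$. After shrinking $V$ and $U$, we may therefore assume that
$\pi^{-1}(V)=U$.

Represent a class of $A$ by a zero-cycle $z$ supported in $U_{K}$. Since
$\pi$ is a finite \'etale Galois cover over $V$, we have
\[
\beta_{*}\pi^{*}\pi_{*}z=\sum_{h\in H}h_{*}z\quad\text{in }\CH_{0}(X_{K}).
\]
The class of $\pi_{*}z$ lies in $A_{0}(\PP_{K}^{n})=0$, so the left-hand side
vanishes.
\end{proof}

We can now prove Theorem \ref{thm:criterion}.

\begin{proof}
By Lemma \ref{lem:two}, it is enough to show that $A$ is killed by an odd
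integer.

1) Let $G$ be the given subgroup. If $p=q$, then $G\simeq(\ZZ/p\ZZ)^{2}$ has
$p+1$ subgroups of order $p$. If $p>q$, then $G$ is non-abelian, and it has one
subgroup of order $p$ and $p$ subgroups of order $q$. In both cases $G$ has
$p+1$ subgroups $H_{0},\dots,H_{p}$ of prime order, and each element of
$G\setminus\{1\}$ lies in exactly one of them. Hence
\begin{equation}\label{eq:partition}
N_{H_{0}}+\dots+N_{H_{p}}-N_{G}=p\quad\text{in }\ZZ[G].
\end{equation}
By Proposition \ref{prop:quotient}, each quotient $X/H_{j}$ is rational. By
Lemma \ref{lem:norm}, each $N_{H_{j}}$ kills $A$. So does $N_{G}$, which is a
left multiple of $N_{H_{0}}$. Now (\ref{eq:partition}) gives $pA=0$.

2) Let $\tau$ be an involution of $X$. Proposition \ref{prop:quotient} and
Lemma \ref{lem:norm} give $(1+\tau)A=0$. As $2A=0$, the involution $\tau$ acts
trivially on $A$. Let $\sigma$ be a product of involutions that has prime
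order $p\geq5$. It acts trivially too, so $N_{\langle\sigma\rangle}$ acts as
multiplication by $p$. Applying Proposition \ref{prop:quotient} and Lemma
\ref{lem:norm} to $\sigma$, we get $pA=0$.

3) Let $G\subset\Aut(X)$ be a non-abelian simple group. It is finite, and its
order is even by the Feit--Thompson theorem \cite{FT}. Its involutions
generate a non-trivial normal subgroup, so they generate $G$. By Burnside's
theorem, a group of order $2^{a}3^{b}$ is solvable. Thus $G$ has an element of
prime order $p\geq5$, and part 2) applies.
\end{proof}

\section{The Klein cubics and some of their deformations.}

Put $N=n+2\geq5$. We index the coordinates by $\ZZ/N\ZZ$, so that $X_{n}$ has
the equation
\[
F=\sum_{j\in\ZZ/N\ZZ}x_{j}^{2}x_{j+1}.
\]
Let us recall why $X_{n}$ is smooth. Put $\mu_{j}=x_{j}^{2}x_{j+1}$. At a
singular point we have $x_{j}\partial_{j}F=2\mu_{j}+\mu_{j-1}=0$ for all $j$.
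This gives $\mu_{j}=(-2)^{N}\mu_{j}$, so all the $\mu_{j}$ vanish. Choose $j$
with $x_{j}\neq0$. Then $x_{j+1}=0$ and $\partial_{j+1}F=x_{j}^{2}\neq0$, a
contradiction.

\begin{notation}
We fix a prime divisor $q$ of $N$ and put
\[
m=N/q,\qquad r=(-2)^{m},\qquad\Psi=1+r+\dots+r^{q-1}.
\]
The integer $r$ is even, and $r\equiv1\pmod3$.
\end{notation}

The following is a special case of Zsigmondy's theorem; we include the short
proof.

\begin{lem}\label{lem:prime}
There is a prime $p\geq5$ such that $r$ has order $q$ modulo $p$.
\end{lem}

\begin{proof}
We first check that $q^{2}$ does not divide $\Psi$. If $q=2$, then $\Psi$ is
odd. Suppose that $q$ is odd and divides $\Psi$. Then
$r\equiv r^{q}\equiv1\pmod q$. Writing $r=1+kq$, we find
\begin{equation}\label{eq:psi}
\Psi\equiv q+kq\cdot\frac{q(q-1)}{2}\equiv q\pmod{q^{2}}.
\end{equation}

Next, we have
\[
|\Psi|\geq\frac{|r|^{q}-1}{|r|+1}\geq|r|^{q-2}(|r|-1).
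\]
If $q=2$, then $m\geq3$ and the right-hand side is at least $7$. If $q=3$,
then $m\geq2$ and it is at least $12$. If $q\geq5$, it is at least $2^{q-2}$.
In every case $|\Psi|>q$, so $\Psi$ has a prime divisor $p\neq q$.

This prime divides $r^{q}-1$. It does not divide $r-1$, for otherwise
$\Psi\equiv q\pmod p$. Thus $r$ has order $q$ modulo $p$. Finally $p\neq2$
because $r$ is even, and $p\neq3$ because $3$ divides $r-1$.
\end{proof}

We turn to the proof of Theorem \ref{thm:klein}.

\begin{proof}
Let $S$ be the linear map given by $S(x)_{j}=x_{j+m}$. It has order $q$. For
$\xi\in\CC^{*}$ with $\xi^{(-2)^{N}}=\xi$, let $D_{\xi}$ be the diagonal map
given by $D_{\xi}(x)_{j}=\xi^{(-2)^{j}}x_{j}$ for $0\leq j<N$. These maps
preserve $F$, and
\begin{equation}\label{eq:conjugation}
SD_{\xi}S^{-1}=D_{\xi^{r}}.
\end{equation}
The map $D_{\xi}$ is scalar if and only if $\xi^{3}=1$, and then
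$D_{\xi}=\xi\,\Id$.

Let $p$ be as in Lemma \ref{lem:prime} and let $\xi$ be a primitive $p$-th
root of unity. Since $(-2)^{N}=r^{q}\equiv1\pmod p$, the map $D_{\xi}$ is
defined. It induces an automorphism $\delta$ of order $p$ of $X_{n}$. Note
that $p>q$, because $q$ divides $p-1$.

Suppose that $q\neq3$, and let $\sigma$ be the automorphism induced by $S$. By
(\ref{eq:conjugation}), we have $\sigma\delta\sigma^{-1}=\delta^{r}\neq\delta$.
So $\delta$ and $\sigma$ generate a non-abelian group of order $pq$. This group
has no element of order $3$, and part 1) of Theorem \ref{thm:criterion}
applies.

Suppose now that $q=3$. The automorphism induced by $S$ is exceptional, so we
modify it. As $r\equiv1\pmod3$, the computation (\ref{eq:psi}) gives
$\Psi\equiv3\pmod9$. In particular $9$ divides $(-2)^{N}-1=(r-1)\Psi$. Let
$\eta$ be a primitive ninth root of unity and put
\[
s=\eta^{-1}D_{\eta}S.
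\]
Using (\ref{eq:conjugation}) and $S^{3}=\Id$, we obtain
\[
s^{3}=\eta^{-3}D_{\eta^{\Psi}}=\eta^{-3}D_{\eta^{3}}=\Id,\qquad
F\circ s=\eta^{-3}F\neq F.
\]
Let $\sigma$ be the automorphism induced by $s$. Its other linear lifts of
order $3$ are the products of $s$ by cube roots of unity, and they act on $F$
as $s$ does. Hence $\sigma$ is not exceptional.

We again have $\sigma\delta\sigma^{-1}=\delta^{r}$, so $\delta$ and $\sigma$
generate a non-abelian group of order $3p$. Its elements of order $3$ are
conjugate to $\sigma$ or $\sigma^{-1}$, and so they are not exceptional. Part
1) of Theorem \ref{thm:criterion} applies in this case too.
\end{proof}

The proof uses only a small subgroup of $\Aut(X_{n})$, and such a subgroup can
persist in a large family. Call a cubic form a \emph{direct sum} if, after a
linear change of coordinates, it is the sum of two forms in disjoint non-empty
sets of variables.

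\begin{cor}\label{cor:family}
Let $q\geq5$ be a prime and let $m\geq1$ be prime to $q$. For a form $T(u,v)$
of bidegree $(2,1)$ on $\CC^{m}\times\CC^{m}$, put
\[
F_{T}=\sum_{j\in\ZZ/q\ZZ}T(u_{j},u_{j+1}),\qquad u_{j}\in\CC^{m},
\]
and let $X_{T}\subset\PP^{qm-1}$ be the cubic $\{F_{T}=0\}$.\\
1) Every smooth $X_{T}$ is universally $\CH_{0}$-trivial.\\
2) For $T$ general, $X_{T}$ is smooth and $F_{T}$ is not a direct sum.\\
3) The smooth cubics $X_{T}$ depend on at least $m^{2}(m-1)/2$ moduli.
\end{cor}

For part 2) we need a test for direct sums. Given a cubic form $P$ with
associated symmetric trilinear form $\Theta$, let $Z(P)$ be the vector space of
endomorphisms $B$ such that
\[
\Theta(Ba,b,c)=\Theta(a,Bb,c)\quad\text{for all vectors }a,b,c.
\]
If $P$ is a direct sum, the two projections belong to $Z(P)$, and so
$\dim Z(P)\geq2$.

\begin{lem}\label{lem:sum}
For the Klein form $F$, the space $Z(F)$ consists of the scalars.
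\end{lem}

\begin{proof}
Let $(e_{j})$ be the standard basis and let $E_{j,k}$ be the elementary
matrices. Up to a constant, the bilinear form $\Theta(\cdot,\cdot,e_{k})$ has
the matrix
\[
M_{k}=E_{k-1,k-1}+E_{k,k+1}+E_{k+1,k}.
\]
An element $B$ of $Z(F)$ satisfies ${}^{t}BM_{k}=M_{k}B$. It therefore
preserves $\Ker(M_{k})$, which is spanned by the $e_{j}$ with
$j\notin\{k-1,k,k+1\}$. For $l\neq j$, some set of three consecutive indices
contains $l$ but not $j$. So each line $\CC e_{j}$ is an intersection of such
kernels, and $B$ is diagonal. Comparing the entries of index $(k,k+1)$ in
${}^{t}BM_{k}=M_{k}B$, we see that consecutive diagonal entries of $B$ are
equal.
\end{proof}

It remains to prove Corollary \ref{cor:family}.

\begin{proof}
1) Lemma \ref{lem:prime}, applied with $N=q$, gives a prime $p\geq5$ modulo
which $-2$ has order $q$. Let $\xi$ be a primitive $p$-th root of unity. The
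two maps
\[
(u_{j})_{j}\mapsto(\xi^{(-2)^{j}}u_{j})_{j},\qquad
(u_{j})_{j}\mapsto(u_{j+1})_{j}
\]
preserve $F_{T}$ and generate a non-abelian group $G$ of order $pq$. The
centre of $G$ is trivial, so $G$ contains no non-trivial scalar and embeds in
$\Aut(X_{T})$. It has no element of order $3$, and part 1) of Theorem
\ref{thm:criterion} applies.

2) Index the coordinates of $\CC^{m}$ by $\ZZ/m\ZZ$ and take
$T(u,v)=\sum_{k}u(k)^{2}v(k+1)$. Under the isomorphism
$\ZZ/qm\ZZ\simeq\ZZ/q\ZZ\times\ZZ/m\ZZ$, the form $F_{T}$ becomes the Klein
form in $qm$ variables. For this $T$, the cubic $X_{T}$ is smooth, and
$\dim Z(F_{T})=1$ by Lemma \ref{lem:sum}. Both conditions are open in $T$.

3) The forms $F_{T}$ make up a vector space of dimension $m^{2}(m+1)/2$. The
representation of $G$ on $\CC^{qm}$ is the sum of $m$ copies of an irreducible
representation of dimension $q$. Its centralizer $C$ is therefore isomorphic
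to $GL_{m}(\CC)$.

Fix $T$ with $X_{T}$ smooth. If $X_{T'}\simeq X_{T}$, then
$F_{T'}=F_{T}\circ g$ for some $g\in GL_{qm}(\CC)$. Conjugation by $g$ maps
$G$ to the stabilizer of $F_{T}$, which is a finite group. There are finitely
many homomorphisms from $G$ to this stabilizer, so $g$ lies in one of finitely
many cosets $g_{i}C$. The forms $F_{T'}$ with $X_{T'}\simeq X_{T}$ thus lie in
finitely many orbits of $C$, each of dimension at most $m^{2}$. Hence the image
of the family in the moduli space of cubics has dimension at least
\[
\frac{m^{2}(m+1)}{2}-m^{2}=\frac{m^{2}(m-1)}{2}.\qedhere
\]
\end{proof}

\end{document}
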